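\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\def\e{\varepsilon}
\def\R{\mathbb{R}}
\def\N{\mathcal{N}}
\def\Cy{\mathcal{C}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\p{\mathbf{p}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{The Patlak-Keller-Segel model with degenerate diffusion:\\ eventual analyticity of the free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study compactly supported solutions of the Patlak-Keller-Segel equation with porous medium diffusion in the subcritical regime. No symmetry, smoothness or non-degeneracy is assumed on the initial data. For $d=2$, $m>1$ and for $d=3$, $m\geq2$ we prove that after a finite time the support of every such solution is strictly convex, with a boundary that is real analytic in space and time. The boundary converges to a sphere at the optimal exponential rate, and the leading correction is ellipsoidal. In any dimension and for any subcritical $m$, the same holds unless some moment of the solution tends to infinity. The tools are barriers, improvement of flatness, and a linearization on a fixed ball.
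\end{abstract}

\section{Introduction}

We consider the Patlak-Keller-Segel (PKS) equation with degenerate diffusion,
\begin{equation}\label{pde}
\rho_t=\Delta\rho^m+\nabla\cdot(\rho\nabla\Phi),\qquad \Phi=\rho*\N,\qquad\hbox{in }\R^d\times[0,\infty),
\end{equation}
in the {\it subcritical} range $m>2-2/d$, $d\geq2$. Here $\N$ is the Newtonian potential, so that $\nabla\N(x)=x/(\sigma_d|x|^d)$, with $\sigma_d$ the area of $\mathbb S^{d-1}$. Throughout the paper the initial data $\rho_0$ is nonnegative, bounded and compactly supported, with mass $A>0$ and center of mass at the origin. Dropping $\Phi$ gives the {\it porous medium equation} (PME).

The equation describes a population which avoids crowding and is held together by a long-range attraction (\cite{tbl}, \cite{ccy}). At each time the population occupies a bounded region, whose edge is a {\it free boundary}. In terms of the pressure $u$ and the velocity $v$,
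$$
u=\frac{m}{m-1}\rho^{m-1},\qquad v=-\nabla u-\nabla\Phi,
$$
the equation reads $\rho_t+\nabla\cdot(\rho v)=0$. Its free energy and dissipation are
$$
\mathcal F(\rho)=\int\Big(\frac{\rho^m}{m-1}+\frac12\rho\Phi\Big)dx,\qquad D(\rho)=\int\rho|v|^2dx.
$$
We write $M_p=\int|x|^p\rho\,dx$ for the moments.

Kim and Yao \cite{ky} proved that, for $d\geq3$, radial solutions stay in a fixed ball and converge exponentially to the stationary solution. They left the non-radial case open. Carrillo, Hittmeir, Volzone and Yao \cite{chvy} showed that all stationary solutions are radial up to translation, and deduced the convergence of general solutions when $d=2$. Their argument gives neither a rate nor information on the support. For $d\geq3$ one must first prevent mass from escaping to infinity; see \cite{ccy} and \cite{sh}.

The free boundary of a general solution cannot be regular at all times, since components of the support may collide and holes may close. For the PME it is smooth at large times. This was established by Caffarelli, V\'azquez and Wolanski (\cite{cvw}, \cite{cw}) and Koch \cite{k} for non-degenerate data, and by Kienzler, Koch and V\'azquez \cite{kkv} in general; see \cite{lwz} for recent progress. With a given smooth drift, Kim and Zhang \cite{kz2} obtained $C^{1,\alpha}$ free boundaries under a directional monotonicity hypothesis. For aggregation-diffusion equations the available theory is one-dimensional \cite{z}. Deng \cite{de} recently used it to obtain sharp convergence rates on the line, and identified the lack of free boundary regularity as the main obstacle in higher dimensions.

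Three features separate \eqref{pde} from the PME. Its solutions are not ordered. Small clumps of mass can hold together far from the bulk, so convergence in norm says little about the support. Finally the drift is not smooth across the free boundary, because $\Delta\Phi=\rho$ vanishes there like a power of the distance.

We take the following results as known.

\begin{theorem}[\cite{brb}, \cite{ly}, \cite{ky}, \cite{ccv}, \cite{chvy}]\label{known}
Let $d\geq2$ and $m>2-2/d$.
\begin{itemize}
\item[(a)] There is a unique global weak solution of \eqref{pde}. It is bounded in terms of $d,m,A,\|\rho_0\|_\infty$, conserves mass and center of mass, and is supported in $\{|x|\leq C(1+t)\}$. Moreover $\mathcal F(\rho(t))+\int_s^tD\leq\mathcal F(\rho(s))$ for $s<t$.
\item[(b)] Exactly one bounded density $\rho_A$ with mass $A$, center of mass $0$ and finite second moment satisfies $\nabla\rho^m+\rho\nabla\Phi=0$. It minimizes $\mathcal F$ at mass $A$, is continuous and radially decreasing, and is supported in a ball, whose radius we call $R_A$.
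\item[(c)] If $d=2$, then $M_2$ is bounded uniformly in time.
\end{itemize}
\end{theorem}

In particular $\int_0^\infty D\,dt<\infty$. We denote the pressure of $\rho_A$ by $U$.

\subsection{Summary of results}

Our main theorem describes the final stage of the evolution in the two physical dimensions.

\begin{theorem}[Eventual analyticity and asymptotic shape]\label{main}
Let $d=2$ and $m>1$, or $d=3$ and $m\geq2$. For every initial data $\rho_0$ there is a time $T$ such that the following holds for $t>T$.
\begin{itemize}
\item[(a)] $\nabla u$ and $u_t$ are H\"older continuous up to the free boundary, $|\nabla u|\geq c>0$ on it, and it moves with the classical normal velocity $v\cdot n$ (Proposition~\ref{regular}).
\item[(b)] $\{\rho(\cdot,t)>0\}=\{r\theta:\ \theta\in\mathbb S^{d-1},\ 0\leq r<R(\theta,t)\}$, where $R$ is real analytic on $\mathbb S^{d-1}\times(T,\infty)$. This set is strictly convex (Theorem~\ref{analytic}).
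\item[(c)] Let $\lambda=\lambda(d,m,A)>0$ be the spectral gap of the linearization at $\rho_A$. For every $k$,
$$
\|u(\cdot,t)-U\|_{L^\infty(\R^d)}+\|R(\cdot,t)-R_A\|_{C^k(\mathbb S^{d-1})}\leq C_ke^{-\lambda t}.
$$
For some initial data the left side is bounded below by $ce^{-\lambda t}$ (Theorem~\ref{rate}).
\item[(d)] As $t\to\infty$, $e^{\lambda t}(R(\cdot,t)-R_A)$ converges in every $C^k$ to a polynomial in $\theta$ of degree at most two, possibly zero (Theorem~\ref{rate} and Proposition~\ref{gap}).
\end{itemize}
\end{theorem}

By (d), the free boundary is an ellipsoid up to an error $o(e^{-\lambda t})$. To our knowledge, Theorem~\ref{main} is the first eventual regularity result for the free boundary of an aggregation-diffusion equation in more than one dimension.

The restrictions on $d$ and $m$ are used only to bound moments (Proposition~\ref{moments}). The rest of the proof works in the whole subcritical regime.

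\begin{theorem}[All dimensions]\label{general}
Let $d\geq2$ and $m>2-2/d$.
\begin{itemize}
\item[(a)] The conclusions of Theorem~\ref{main} hold for a solution $\rho$ if and only if
\begin{equation}\label{H}
\liminf_{t\to\infty}M_p(t)<\infty\quad\hbox{for every }p>0.
\end{equation}
\item[(b)] Among the initial data with $\rho_0\leq K$ and support in $B_K(0)$, where $K$ is arbitrary, those for which \eqref{H} holds form a relatively open set in $L^1$. This set contains all radial data (Corollary~\ref{confined}).
\end{itemize}
\end{theorem}

We do not prove \eqref{H} for arbitrary data when $d\geq4$, or when $d=3$ and $m<2$.

Several ideas come from earlier work. The three-dimensional moment bound moves chords of level sets rigidly. This is the mechanism of the continuous Steiner symmetrization in \cite{chvy}, and related estimates were used for tightness in \cite{sh}. In Section 4 we treat the drift as a perturbation of the flatness theorem of \cite{kkv}, in the manner of Caffarelli. Section 5 uses a variant of the change of variables in \cite{se}, the Schauder theory of \cite{dh}, and Angenent's parameter trick \cite{a}, which was applied to the PME in \cite{k}. The reason a non-smooth drift is compatible with an analytic boundary is that, in these variables, the Newtonian force is a holomorphic function of the unknown (Lemma~\ref{force}).

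\section{Properties of the stationary solution}

Let $B=B_{R_A}(0)$ and $\Phi_A=\rho_A*\N$. In $B$ the function $U+\Phi_A$ is constant, so
$$
\Delta U=-\rho_A,\qquad U'(r)=-\frac1{\sigma_dr^{d-1}}\int_{B_r}\rho_A\,dx<0\quad\hbox{for }0<r\leq R_A.
$$
Thus $U$ is comparable to the distance to $\partial B$, and $U\in C^{2,\gamma}(\bar B)$ for some $\gamma>0$. Put $\nu=1/(m-1)$ and $q=\nu\rho_A/U\in L^1(B)$. A variation $\varphi$ of the pressure produces the variation $q\varphi$ of the density. For bounded functions on $B$ define
$$
\xi[\varphi]=\varphi+\N*(q\varphi\chi_B),\qquad Q(\varphi,\psi)=\int_Bq\,\psi\,\xi[\varphi]\,dz,\qquad Q(\varphi)=Q(\varphi,\varphi).
$$
The symmetric form $Q$ is the second variation of $\mathcal F$. Differentiating $U+\Phi_A$ gives $\xi[\partial_iU]=0$. The next fact is classical in the theory of gaseous stars (see \cite{jm}), and we include a proof.

\begin{proposition}\label{positive}
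Suppose $\varphi\in C^1(\bar B)$ is not identically zero and
\begin{equation}\label{constraints}
\int_Bq\varphi\,dz=0,\qquad\int_Bz\,q\varphi\,dz=0.
\end{equation}
Then $Q(\varphi)>0$.
\end{proposition}

\begin{proof}
1. Both $Q$ and \eqref{constraints} split over spherical harmonics. So let $\varphi=f(r)Y_l(\theta)$, with $Y_l$ of degree $l$ and unit $L^2$ norm, and put $d\mu=qr^{d-1}dr$. For $l\geq1$,
\begin{equation}\label{Ql}
Q(\varphi)=Q_l(f):=\int f^2d\mu-\iint k_l(r,s)f(r)f(s)\,d\mu\,d\mu,
\end{equation}
where $k_l=(2l+d-2)^{-1}\min(r,s)^l\max(r,s)^{2-d-l}$ is the Green function of the operator $-\partial_r^2-(d-1)r^{-1}\partial_r+l(l+d-2)r^{-2}$. The positive function $f_1=-U'$ satisfies $f_1=\int k_1f_1\,d\mu$. Hence
$$
Q_1(f)=\frac12\iint k_1(r,s)f_1(r)f_1(s)\Big(\frac{f(r)}{f_1(r)}-\frac{f(s)}{f_1(s)}\Big)^2d\mu\,d\mu.
$$
This vanishes only on multiples of $f_1$, which \eqref{constraints} excludes because $\int z_iq\,\partial_iU=-A$. For $l\geq2$ we have $0<k_l<k_1$, so $Q_l(f)>Q_1(|f|)\geq0$.

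2. For $l=0$ let $G(r)=\int_0^rf\,d\mu$. Then $G(R_A)=0$ and $Q(\varphi)=\int f^2d\mu-\int G^2r^{1-d}dr$. Dilating $\rho_A$ gives the pair $G_0=r^d\rho_A$ and $f_0=d(m-1)U+rU'$, which satisfies
$$
G_0'=qr^{d-1}f_0,\qquad f_0'+r^{1-d}G_0=(dm-2d+2)\,U'.
$$
With $\eta=G/G_0$ we have $f_0(G^2/G_0)'=qr^{d-1}(2\eta f_0f-\eta^2f_0^2)\leq qr^{d-1}f^2$. Since $G^2/G_0$ vanishes at both endpoints, an integration by parts yields
$$
Q(\varphi)\geq(dm-2d+2)\int_0^{R_A}|U'|\,\frac{G^2}{G_0}\,dr>0.\qedhere
$$
\end{proof}

\section{Confinement of the support}

We will often freeze $b=\nabla\Phi$ and regard $\rho$ as a solution of
\begin{equation}\label{drift}
\rho_t=\Delta\rho^m+\nabla\cdot(\rho b),
\end{equation}
whose pressure form is
\begin{equation}\label{pressure}
u_t=(m-1)u(\Delta u+\nabla\cdot b)+|\nabla u|^2+b\cdot\nabla u.
\end{equation}
We use three standard facts about bounded weak solutions of \eqref{drift}.
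\begin{itemize}
\item[(i)] If $b$ is bounded, then $\rho$ is H\"older continuous. The estimate depends only on $d$, $m$, the bounds for $\rho$ and $b$, and the distance to the parabolic boundary \cite{kz1}.
\item[(ii)] If $b$ and $\nabla\cdot b$ are H\"older continuous, then $u$ is a classical solution where it is positive, by Schauder theory.
\item[(iii)] If $b$ and $\nabla\cdot b$ are bounded, the comparison principle holds on bounded cylinders (\cite{bh}, and Section 3 of \cite{ky}). We apply it to supersolutions $f_+$, where $f$ satisfies \eqref{pressure} with ``$\geq$'' on $\{f\geq0\}$.
\end{itemize}
For a solution of \eqref{pde}, (i) shows that $\rho$, and hence $\nabla\Phi$, is uniformly H\"older continuous on $\R^d\times[1,\infty)$. Consequently there is $\vartheta>0$ such that
\begin{equation}\label{pointwise}
\rho(x,t)\leq C\Big(\int_{B_1(x)}\rho(y,t)\,dy\Big)^{\vartheta}\quad\hbox{for }t\geq1.
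\end{equation}

\subsection{Trapping by a barrier}

Once the tail of a solution is thin enough, the attraction of the bulk dominates both its pressure and its self-attraction, and it is pulled in.

\begin{proposition}[Trapping]\label{trap}
Let $\rho_n$ be solutions of \eqref{pde} with compactly supported data of mass $A$ and center of mass $0$, bounded in $C^\gamma(\R^d\times[0,\infty))$. There is $p_0=p_0(d,\gamma)$ with the following property. Suppose
$$
\sup_nM_{p_0}(\rho_n(0))<\infty\quad\hbox{and}\quad\int_0^\infty D(\rho_n)\,dt\to0,
$$
and let $\eta>0$. Then for each large $n$ we have $\|\rho_n(t)-\rho_A\|_\infty\leq\eta$ for all $t\geq0$, and $\rho_n(t)$ is supported in $\{|x|\leq R_A+\eta\}$ for all large $t$.
\end{proposition}

\begin{proof}
1. We claim that $\rho_n(s_n)\to\rho_A$ uniformly whenever these densities have bounded second moments. Along a subsequence, $\rho_n(\cdot,s_n+\cdot)$ and its drift converge locally uniformly on $\R^d\times[0,1]$. Since $\rho_nv_n\to0$ in $L^2$, the limit is independent of time and satisfies $\nabla\rho^m+\rho\nabla\Phi=0$. The moment bound preserves the mass and the center of mass, so the limit is $\rho_A$. By \eqref{pointwise} the convergence is uniform.

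2. Let $r=|x|$ and $\|f\|_*=\sup(1+r)^{d+2}|f|$, and put $\kappa=A/(4\sigma_d)$. If $\|\rho_n-\rho_A\|_*\leq\delta$ with $\delta$ small, then $|\nabla\Phi_n-\nabla\Phi_A|\leq C\delta(1+r)^{1-d}$, and therefore
$$
\partial_r\Phi_n\geq2\kappa r^{1-d},\qquad0\leq\Delta\Phi_n\leq\delta r^{-d-2}\qquad\hbox{for }r\geq R_A.
$$
Let $k=(m-1)(d+3)$, which exceeds $d-2$, and consider
$$
f=\e\big(r^{-k}-L(t)^{-k}\big)\quad\hbox{on }\{r\geq R_A+\eta/2\}.
$$
Here $L'=-\kappa L^{1-d}$ until $L$ reaches $R_A+\eta$, and $L$ is constant afterwards. Where $f\geq0$ we have $f_t\geq-\e k\kappa r^{-k-d}$, while the right side of \eqref{pressure}, evaluated at $f$, is at most $-\e r^{-k-d}(2k\kappa-C\e-C\delta)$. So $f_+$ is a supersolution if $\e$ and $\delta$ are small. We fix $\e$, and then take $\delta\leq\eta$ so small that $\|\rho_n-\rho_A\|_*\leq\delta$ also implies $u_n\leq f$ on $\{r=R_A+\eta/2\}$.

3. Choose $p_0\geq2$ so that \eqref{pointwise} gives $\rho_n(0)\leq C(1+r)^{-d-4}$. By step 1, $\|\rho_n(0)-\rho_A\|_*\to0$, and for large $n$ we have $u_n(0)\leq\frac\e2r^{-k}$ on $\{r\geq R_A+\eta/2\}$. As $\rho_n(0)$ has compact support, $u_n(0)\leq f_+$ there if $L(0)$ is large, depending on $n$.

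Suppose that for infinitely many $n$ there is a first time $s_n$ at which $\|\rho_n-\rho_A\|_*=\delta$. By comparison $u_n\leq f_+$ up to that time, so $\rho_n(s_n)\leq C(1+r)^{-d-3}$ with $C$ independent of $n$. Step 1 then gives $\|\rho_n(s_n)-\rho_A\|_*\to0$, a contradiction. Hence for large $n$ both $\|\rho_n-\rho_A\|_*<\delta$ and $u_n\leq f_+$ hold for all time. Since $L$ reaches $R_A+\eta$ in finite time, we are done.
\end{proof}

\begin{corollary}\label{confined}
If \eqref{H} holds, then
\begin{equation}\label{conv}
\|\rho(t)-\rho_A\|_\infty\to0\quad\hbox{and}\quad\sup\{|x|:\rho(x,t)>0\}\to R_A\qquad\hbox{as }t\to\infty.
\end{equation}
Moreover, Theorem~\ref{general}(b) holds.
\end{corollary}

\begin{proof}
For \eqref{conv}, apply Proposition~\ref{trap} to $\rho(\cdot,t_n+\cdot)$, where $t_n\to\infty$ and $M_{p_0}(t_n)$ is bounded.

Next let $\rho$ satisfy \eqref{H}, and let $\rho_0^j\to\rho_0$ in $L^1$ within the given class. The solutions $\rho^j$ are uniformly bounded, are uniformly H\"older continuous for $t\geq1$, and have uniformly bounded supports on bounded time intervals. By uniqueness, $\rho^j(t)\to\rho(t)$ uniformly for each $t\geq1$. If \eqref{H} failed for infinitely many $j$, we could use \eqref{conv} to choose such indices $j_n$ with $M_{p_0}(\rho^{j_n}(n))$ bounded and $\mathcal F(\rho^{j_n}(n))\to\mathcal F(\rho_A)=\min\mathcal F$. Then $\int_n^\infty D(\rho^{j_n})\,dt\to0$. By Proposition~\ref{trap} the support of $\rho^{j_n}$ is bounded in time for large $n$, a contradiction.

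Radial solutions satisfy \eqref{H} by Corollary 5.5 of \cite{ky} when $d\geq3$, and by Proposition~\ref{moments} below when $d=2$.
\end{proof}

\subsection{Moment bounds in dimensions two and three}

\begin{proposition}\label{moments}
If $d=2$ and $m>1$, or $d=3$ and $m\geq2$, then every solution satisfies \eqref{H}.
\end{proposition}

In three dimensions the pressure inside a distant clump can far exceed the attraction of the bulk. We remove it from the moment identity by testing the equation with a field which is constant on short chords of the level sets. Define
$$
I_p(a)=\iint_{|x-x'|>a}\frac{(|x|+|x'|)^{p-2}}{|x-x'|}\,\rho(x)\rho(x')\,dx\,dx'.
$$

\begin{lemma}\label{chords}
Let $d=3$, $m\geq2$, $n\geq1$, and let $p\geq2$ be even. There are $c,C,a_0>0$ such that for almost every $t\geq1$ and all $a\geq a_0$,
$$
\int\rho v\cdot\nabla|x|^p\leq-cI_p(8a)+Ca\int\rho|v|(|x|+a)^{p-2}+Ca^{-2n}M_{p-2}.
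$$
\end{lemma}

\begin{proof}
1. Fix a time at which $D<\infty$ and a unit vector $e$, and let $\psi(s)=s^p$. For $0<h<\rho(x)$, the {\it chord} of $(x,h)$ is the component of $\{\rho>h\}\cap(x+\R e)$ containing $x$. It is {\it short} if its length is at most $a$, and {\it long} otherwise. The {\it piece} of $(x,h)$ is its chord if this is short, and is $\{x\}$ otherwise. Let $y(x,h)$ be the $e$-coordinate of the midpoint of the piece, and set
$$
J_e=\int_0^\infty\!\!\int_{\{\rho>h\}}(v\cdot e)\,\psi'(y(x,h))\,dx\,dh.
$$
We have $|y-x\cdot e|\leq a/2$, and the average of $\psi(x\cdot e)$ over $e$ is a positive multiple of $|x|^p$. So, up to this factor, the average of $J_e$ differs from $\int\rho v\cdot\nabla|x|^p$ by at most $Ca\int\rho|v|(|x|+a)^{p-2}$.

2. Consider the part of $J_e$ due to $-\nabla u$. The pressure takes the same value at both ends of a chord. Hence a short chord contributes zero and, after an integration by parts, a long one contributes at most the integral of $u\,\psi''(x\cdot e)$ over it. A long chord contains a segment of length $a/2$ with endpoint $x$. Therefore
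$$
|\{h:\hbox{the chord of }(x,h)\hbox{ is long}\}|\leq\frac4a\int_{a/4<|s|<a/2}\rho(x+se)\,ds.
$$
The average of the right side over $e$ is at most $Ca^{-3}\int_{a/4<|z|<a/2}\rho(x+z)\,dz$. Since $m\geq2$ we have $u\leq C\rho$. Thus the average of this part of $J_e$ is at most $Ca^{-2}I_p(a/4)$.

3. After symmetrization, the part due to $-\nabla\Phi$ is $-\frac12$ times the integral of
\begin{equation}\label{pair}
\partial_e\N(x-x')\,\big(\psi'(y(x,h))-\psi'(y(x',h'))\big)
\end{equation}
over $\{h<\rho(x),\ h'<\rho(x')\}$. On the product of two pieces, the distribution of $(x-x')\cdot e$ is symmetric and unimodal about $y-y'$. The function $\partial_e\N(z)$ is odd in $z\cdot e$ and has the sign of $z\cdot e$. So the integral of \eqref{pair} over any pair of pieces is nonnegative.

If two pieces contain points with $|(x-x')\cdot e|\geq4a$, then \eqref{pair} is nonnegative on their whole product, and at such points it is at least
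$$
c\,(|x\cdot e|+|x'\cdot e|)^{p-2}\,((x-x')\cdot e)^2\,|x-x'|^{-3}.
$$
For $|x-x'|>8a$ we average over the directions with $|(x-x')\cdot e|\geq|x-x'|/2$. This shows that the average of this part of $J_e$ is at most $-cI_p(8a)$.

4. Let $Z=-C_1\int\rho v\cdot\nabla|x|^p+C_2a\int\rho|v|(|x|+a)^{p-2}$. For suitable $C_1,C_2$, steps 1--3 give
$$
I_p(8a')\leq Z+C(a')^{-2}I_p(a'/4)\quad\hbox{for all }0<a'\leq a.
$$
Use this with $a'=32^{-j}a$ for $0\leq j<n$. If $a$ is large we obtain $I_p(8a)\leq Z+Z_++Ca^{-2n}I_p(0)$. Whatever the sign of $Z$, it follows that $Z\geq\frac12I_p(8a)-Ca^{-2n}I_p(0)$. Finally $I_p(0)\leq CM_{p-2}$, because $\Phi$ is bounded.
\end{proof}

We also need an energy estimate for the tail. It is proved in the appendix.

\begin{lemma}\label{tail}
Let $d=3$, $p\geq6$, $R\geq1$ and $0<\delta\leq1$. Suppose that, during a time interval in $[1,\infty)$, the set $\{|x|\geq2R\}$ carries mass at most $\delta$, and $u+|\Phi|\leq\delta$ on it. Then there is an absolutely continuous function $\mathcal E(t)$ with $|\mathcal E|\leq C\delta M_{p-1}$ and
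$$
\mathcal E'\leq-c\int\rho|v|^2|x|^{p-1}+CR^{p-1}D+C\delta^2M_{p-3}.
$$
The constants do not depend on $R$ or $\delta$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{moments}]
1. Let $d=2$ and $p\geq4$. The function $\phi=|x|^p$ satisfies
$$
(\nabla\phi(x)-\nabla\phi(x'))\cdot(x-x')\geq c(|x|+|x'|)^{p-2}|x-x'|^2,
$$
and so $M_p'\leq C\int|x|^{p-2}\rho^m-cM_{p-2}$. By Theorem~\ref{known}(c) and \eqref{pointwise}, $\rho\to0$ as $|x|\to\infty$, uniformly in $t\geq1$. Hence $M_p'\leq C-\frac c2M_{p-2}$. Since $M_p\geq0$, this gives \eqref{H}.

2. Let $d=3$. We first show that all moments grow more slowly than any power of $t$. Fix an even $p\geq6$ and a small $\e>0$, and work on $[1,T]$ with $T$ large and $a=T^\e$. As the center of mass is $0$, Jensen's inequality gives $I_p(8a)\geq AM_{p-3}-Ca^{p-3}$. Also $M_{p-2}\leq CTM_{p-3}$ by Theorem~\ref{known}(a). Lemma~\ref{chords} with $n\geq1/\e$ and Young's inequality yield
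\begin{equation}\label{Mp}
M_p'\leq-cM_{p-3}+Ca^p(1+D)+Ca^2\int\rho|v|^2|x|^{p-1}.
\end{equation}
Let $\bar M=1+\sup_{[1,T]}M_p$ and $R=a^N\bar M^{1/p}$. The mass outside $B_R$ is at most $a^{-Np}$. On $\{|x|\geq2R\}$ we then have $\rho\leq Ca^{-Np\vartheta}$ by \eqref{pointwise}, and $|\Phi|\leq C(R^{-1}+a^{-2Np/3})$. So Lemma~\ref{tail} applies with $\delta=a^{-2}$, for some $N\geq3$ independent of $\e$ and $T$. Adding a multiple of $a^2\mathcal E$ to $M_p$, we get from \eqref{Mp}
$$
(M_p+Ca^2\mathcal E)'\leq Ca^p(1+D)+Ca^2R^{p-1}D.
$$
Now integrate, using $\int D\,dt<\infty$ and $a^2|\mathcal E|\leq C\bar M^{1-1/p}$. The result is
$$
\bar M\leq Ca^pT+Ca^{Np}\bar M^{1-1/p}.
$$
For small $\e$ this implies $\bar M\leq CT^2$. Since $p$ is arbitrarily large, H\"older's inequality gives
\begin{equation}\label{slow}
M_p(t)\leq C_{p,\delta}\,t^\delta\quad\hbox{for all }p,\delta>0\hbox{ and }t\geq1.
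\end{equation}

3. There are arbitrarily large times $t$ at which $D\leq1/t$ and Lemma~\ref{chords} holds. At such a time the lemma, with exponent $2$, gives
$$
I_2(a)\leq C(M_2^{1/2}+a)\,t^{-1/2}+C_na^{-2n}\quad\hbox{for large }a.
$$
Fix $p\geq1$ and let $\delta=1/(4p+12)$. We split $\iint|x-x'|^p\rho\rho$ into dyadic shells $a<|x-x'|\leq2a$. A shell with $C\leq a\leq t^\delta$ contributes at most $(2a)^{p+1}I_2(a)\leq Ct^{-1/4}+Ca^{-1}$, and the sum of these terms is bounded. The region $|x-x'|>t^\delta$ contributes at most $Ct^{-\delta}M_{p+1}$, which is bounded by \eqref{slow}. By Jensen's inequality, $M_p$ is bounded along these times.
\end{proof}

\section{Regularity of flat free boundaries}

Let $\Cy_r=B_r(0)\times(-r,0]$. The traveling waves of the PME have pressure $(\p\cdot x+|\p|^2t+h)_+$.

\begin{definition}
A pressure $u$ is {\it $\e$-flat with slope $\p$ in $\Cy_r$} if
$$
(\p\cdot x+|\p|^2t-\e r)_+\leq u\leq(\p\cdot x+|\p|^2t+\e r)_+\quad\hbox{in }\Cy_r.
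$$
\end{definition}

Throughout this section the slopes satisfy $c_1\leq|\p|\leq c_2$, where $c_1=|U'(R_A)|/2$ and $c_2=2|U'(R_A)|$.

\begin{theorem}[Theorem 1 of \cite{kkv}, rescaled]\label{KKV}
There is $r_0>0$ with the following property. Let $u$ be the pressure of a continuous weak solution of the PME which is $\e$-flat with slope $\p$ in $\Cy_1$, with $\e$ small. Then $u$ is smooth up to the boundary of its positive set in $\Cy_{r_0}$. In that set $\nabla u-\p$, $u_t-|\p|^2$ and their first derivatives are bounded by $C\e$.
\end{theorem}

To pass to \eqref{drift}, we allow the drift to be much smaller than the flatness. A crude stability estimate is then enough.

\begin{lemma}[Improvement of flatness]\label{improve}
There are $N,C$ such that for each small $\kappa>0$ the following holds when $\e\leq\e_0(\kappa)$. Let $u$ be the pressure of a bounded solution of \eqref{drift} in $\Cy_2$, with $|b|+|\nabla\cdot b|\leq\e^N$ in $\Cy_1$ and $0\in\partial\{u(\cdot,0)>0\}$. If $u$ is $\e$-flat with slope $\p$ in $\Cy_1$, then it is $\e/2$-flat in $\Cy_\kappa$ with a slope $\p'$ such that $|\p'-\p|\leq C\e$.
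\end{lemma}

\begin{proof}
1. Let $\tilde\rho$ solve the PME in $\Cy_1$ and agree with $\rho$ on the parabolic boundary (see \cite{v}), and let $\tilde u$ be its pressure. By comparison with traveling waves, $\tilde u$ is $\e$-flat. By Theorem~\ref{KKV}, near the origin the level sets $\{\tilde u=h\}$, down to the free boundary, are graphs in the direction $\p$. The graph function, which depends on $t$, $h$ and the other space variables, has second derivatives $O(\e)$. Apply Taylor's formula at the free boundary point on $\R\p\times\{0\}$, where $\tilde u_t=|\nabla\tilde u|^2$. We obtain $\ell=h_0+\p'\cdot x+|\p'|^2t$, with $|h_0|+|\p'-\p|\leq C\e$, such that
\begin{equation}\label{taylor}
(\ell-C_1\e\kappa^2)_+\leq\tilde u\leq(\ell+C_1\e\kappa^2)_+\quad\hbox{in }\Cy_{2\kappa}.
\end{equation}

2. Let $\psi$ solve $-\Delta\psi=\tilde\rho-\rho$ in $B_1$ with zero boundary values. The two solutions have the same boundary data, so testing their equations with $\psi$ gives
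$$
\frac12\frac d{dt}\int|\nabla\psi|^2+\int(\tilde\rho^m-\rho^m)(\tilde\rho-\rho)=\int\rho\,b\cdot\nabla\psi.
$$
Since $\psi=0$ at $t=-1$, it follows that $\iint|\tilde\rho-\rho|^{m+1}\leq C\e^{2N}$. Both densities are uniformly H\"older continuous in $\Cy_{3/4}$. Therefore, for some $N\geq4$ independent of $\kappa$,
\begin{equation}\label{close}
|u-\tilde u|\leq\e^4\quad\hbox{in }\Cy_{1/2}.
\end{equation}

3. It remains to exclude a thin layer of mass ahead of the front. Suppose $(x_0,t_0)\in\Cy_\kappa$ and $\ell(x_0,t_0)+C_1\e\kappa^2\leq-2c_2\e^2$. Consider the cylinder $B_{\e^2}(x_0)\times[t_0-K\e,t_0]$. In it $u\leq\e^4$, by \eqref{taylor} and \eqref{close}. If $K$ is a large constant, then $u=0$ on its bottom by the original flatness, because the wave advances with speed at least $c_1$. Let
$$
f=2\e^2\Big(|x-x_0|-\frac{\e^2}2+\frac\e{4K}(t-t_0+K\e)\Big).
$$
On the lateral boundary $f\geq\e^4$. Where $f\geq0$ we have $|x-x_0|\geq\e^2/4$, so the right side of \eqref{pressure} at $f$ is $O(\e^4)$, while $f_t=\e^3/(2K)$. Thus $u\leq f_+$, and $u(x_0,t_0)=0$.

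Together with \eqref{taylor} and \eqref{close}, this shows that in $\Cy_\kappa$
$$
(\ell-E)_+\leq u\leq(\ell+E)_+,\qquad E=C_1\e\kappa^2+C\e^2.
$$
The origin is a free boundary point, so $|h_0|\leq E$. Finally $2E\leq\kappa\e/2$ if $\kappa\leq1/(8C_1)$ and $\e$ is small.
\end{proof}

\begin{proposition}[Eventual $C^{1,\beta}$ regularity]\label{regular}
Suppose \eqref{conv} holds. There are $T,\beta,c>0$ such that, on the set $\{u>0,\ t\geq T\}$, the functions $\nabla u$, $u_t$ and $uD^2u$ are bounded and uniformly H\"older continuous with exponent $\beta$, and
\begin{equation}\label{star}
u-x\cdot\nabla u\geq c.
\end{equation}
On the free boundary $u_t=|\nabla u|^2+\nabla\Phi\cdot\nabla u$.
\end{proposition}

\begin{proof}
1. Let $\gamma$ be a H\"older exponent of $\rho$ and of $b=\nabla\Phi$. For $x_0\in\partial\{u(\cdot,t_0)>0\}$, put $b_0=b(x_0,t_0)$ and
$$
u_r(y,s)=r^{-1}u\big(x_0+r(y-sb_0),\,t_0+rs\big).
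$$
This function solves \eqref{pressure} with a drift which, together with its divergence, is at most $Cr^\gamma$ in $\Cy_1$. In Lemma~\ref{improve} fix $\kappa$ with $\kappa^\gamma\leq2^{-N}$, then a small $\e$, and then $r$ with $Cr^\gamma\leq\e^N$ and $r\ll\e$.

By \eqref{conv}, as $t_0\to\infty$ the distance from $x_0$ to $\bar x=R_Ax_0/|x_0|$ tends to zero, and so does $b_0+\nabla U(\bar x)$, uniformly in $x_0$. Both parts of \eqref{conv} then show that, for large $t_0$, $u_r$ is $\e$-flat in $\Cy_1$ with slope $\nabla U(\bar x)$. Apply the lemma at the scales $\kappa^jr$ with flatness $2^{-j}\e$. The slopes converge to a vector $\p=\p(x_0,t_0)$ within $C\e$ of $\nabla U(\bar x)$. For some $0<\beta\leq\gamma$ and all small $\delta$ we obtain
\begin{equation}\label{expansion}
(\ell-C\delta^{1+\beta})_+\leq u\leq(\ell+C\delta^{1+\beta})_+\quad\hbox{in }B_\delta(x_0)\times(t_0-\delta,t_0],
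\end{equation}
where $\ell=\p\cdot(x-x_0)+(|\p|^2+b_0\cdot\p)(t-t_0)$. Comparing \eqref{expansion} at two free boundary points shows that $\p$ is H\"older continuous with exponent $\beta$.

2. Let $u(x_1,t_0)>0$, and suppose the nearest free boundary point $x_0$ at time $t_0$ is at a small distance $\delta$. Since $u>0$ in $B_\delta(x_1)$, \eqref{expansion} gives $\ell(x_1,t_0)\geq|\p|\delta-C\delta^{1+\beta}$. Hence $u$ is comparable to $\delta$ in $B_{\delta/2}(x_1)\times(t_0-c\delta,t_0]$. After rescaling by $\delta$, the equation is uniformly parabolic there, and $u/\delta$ has interior $C^{2,\alpha}$ bounds. The difference $\phi=u-\ell$ is $O(\delta^{1+\beta})$ and solves
$$
\phi_t=(m-1)u\Delta\phi+(\nabla u+\p+b)\cdot\nabla\phi+(b-b_0)\cdot\p+(m-1)u\rho.
$$
The last two terms are $O(\delta^\gamma)$ in the rescaled H\"older norm. Schauder estimates give
$$
|\nabla u-\p|+|u_t-\ell_t|+\delta|D^2u|\leq C\delta^\beta
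$$
in a smaller cylinder, with the same bound for the rescaled H\"older seminorms.

For two points that are close compared with their distance to the free boundary, we use these seminorm bounds. Otherwise we compare each point with its nearest free boundary point and use step 1. Away from the free boundary, interior estimates apply. This proves the H\"older bounds, with a smaller $\beta$, and the boundary identity.

Near the free boundary $\nabla u=\nabla U(\bar x)+O(\e+\delta^\beta)$, and elsewhere $u\to U$ in $C^1$. Since $U-x\cdot\nabla U>0$ on $\bar B$, \eqref{star} follows.
\end{proof}

\section{Analyticity and asymptotic behavior}

In this section we assume \eqref{conv}.

\subsection{Reduction to a fixed ball}

By \eqref{star}, for large $t$ the quotient $u(x,t)/|x|$ is strictly decreasing along each ray as long as it is positive. In particular the positive set meets each ray in a single interval. So for $z\in B$ there is a unique $g=1+w(z,t)>0$ with
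\begin{equation}\label{hodograph}
u(X,t)=g\,U(z),\qquad X=gz.
\end{equation}
The map $X$ sends $B$ onto the positive set, and $w\to0$ uniformly as $t\to\infty$. The free boundary is the radial graph of
\begin{equation}\label{Rw}
R(\theta,t)=R_A\big(1+w(R_A\theta,t)\big).
\end{equation}
With $P=(\nabla u)\circ X$, differentiating \eqref{hodograph} gives
$$
(U-z\cdot P)\nabla g=g(P-\nabla U),\qquad(U-z\cdot P)\,g_t=u_t\circ X,
$$
and $U-z\cdot P\geq c$ by \eqref{star}. Differentiating once more and using Proposition~\ref{regular}, we find that $w$, $w_t$, $\nabla w$ and $UD^2w$ are uniformly H\"older continuous on $\bar B\times[T,\infty)$. By compactness, for every small $\alpha>0$,
\begin{equation}\label{small}
w,\ w_t,\ \nabla w,\ UD^2w\to0\quad\hbox{in }C^\alpha(\bar B\times[t,t+1])\hbox{ as }t\to\infty.
\end{equation}

Let $H=U-z\cdot\nabla U>0$ and $J=g+z\cdot\nabla g$. The chain rule gives
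$$
P=\nabla U+\frac HJ\nabla g,\qquad(\Delta u)\circ X=\frac1g\Big(\nabla\cdot P-\frac{\nabla g\cdot(z\cdot\nabla)P}J\Big),\qquad\det DX=g^{d-1}J.
$$
Thus \eqref{pressure} becomes
\begin{equation}\label{weq}
w_t=F(w):=\frac J{gH}\Big[(m-1)gU\big((\Delta u)\circ X+g^\nu\rho_A\big)+P\cdot\big(P+\mathcal G(w)\big)\Big],
\end{equation}
where $\mathcal G(w)=(\nabla\Phi)\circ X$, that is,
$$
\mathcal G(w)(z)=\int_B\nabla\N\big(X(z)-X(z')\big)\,(\rho_A\,g^{\nu+d-1}J)(z')\,dz'.
$$
Note that $F(0)=0$ and that $F$ commutes with rotations. The following lemma is proved in the appendix.

\begin{lemma}\label{force}
$\mathcal G$ is holomorphic from a neighborhood of $0$ in $C^1(\bar B;\mathbb C)$ to $C^{1/2}(\bar B;\mathbb C^d)$. Its derivative $\mathcal K=\mathcal G'(0)$ satisfies $\|\mathcal Kf\|_\infty\leq C\|f\|_\infty^{1/2}\|f\|_{C^1}^{1/2}$.
\end{lemma}

For $0<t_*\leq1$, let $\Y$ be the space of functions on $\bar B\times[0,t_*]$ which are $\alpha$-H\"older for the cycloidal distance
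$$
\frac{|z-z'|}{\sqrt{U(z)}+\sqrt{U(z')}+\sqrt{|z-z'|}}+\sqrt{|t-t'|}.
$$
It contains the usual space $C^\alpha$. Let $\X$ consist of the functions $w$ with $w,w_t,\nabla w,UD^2w\in\Y$, and let $\X_0$ be the subspace of functions independent of time.

\begin{theorem}[\cite{dh}, \cite{fp}]\label{schauder}
Let $L=(m-1)U\Delta+\mathbf b\cdot\nabla+c$, with $\mathbf b,c\in C^\alpha(\bar B)$ and $\mathbf b\cdot z<0$ on $\partial B$. Then $w\mapsto(w_t-Lw,\,w(\cdot,0))$ is an isomorphism of $\X$ onto $\Y\times\X_0$. Its inverse is bounded uniformly in $t_*\leq1$.
\end{theorem}

For $d=2$ this is Theorem II.1.1 of \cite{dh}. In any dimension the half-space version is Theorem 1.1 of \cite{fp}, and one passes to the ball by a partition of unity as in \cite{dh}. No boundary condition is imposed.

We fix $\alpha<1/2$ small. Apart from $\mathcal G$, the expression $F(w)$ is an analytic function of $w$, $\nabla w$ and $UD^2w$ with H\"older coefficients. So by Lemma~\ref{force}, $F$ is holomorphic from a neighborhood of $0$ in the complexified space $\X$ to $\Y$. Its derivative at $0$ is
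$$
\mathcal Lw=(m-1)U\Delta w+\Big(\nabla U+2(m-1)U\frac{\nabla H}H\Big)\cdot\nabla w+cw+\frac{\nabla U}H\cdot\mathcal Kw,
$$
with $c$ H\"older continuous. Lemma~\ref{force} gives $\|\mathcal Kw\|_{C^{1/2}(\bar B\times[0,t_*])}\leq C\|w\|_\X$. If $w(\cdot,0)=0$ it also gives $\|\mathcal Kw\|_\infty\leq Ct_*^{1/2}\|w\|_\X$, and hence $\|\mathcal Kw\|_\Y\leq Ct_*^{1/2-\alpha}\|w\|_\X$. Therefore {\it Theorem~\ref{schauder} holds for $\mathcal L$ if $t_*$ is small}. We fix $t_*$ so that this is true both for $\alpha$ and for a slightly larger exponent $\alpha'$.

\subsection{Analyticity of the free boundary}

\begin{theorem}\label{analytic}
For large $t$ the function $R$ is real analytic in $(\theta,t)$, and
$$
\|R(\cdot,t)-R_A\|_{C^k}\leq C_k\|w(\cdot,t-t_*)\|_{\X_0}\quad\hbox{for every }k.
$$
In particular the support is strictly convex for large $t$.
\end{theorem}

\begin{proof}
For a complex number $\tau$ near $1$, a complex antisymmetric matrix $\omega$ near $0$ and $w_0\in\X_0$ near $0$, consider
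\begin{equation}\label{family}
\tilde w_t=\tau F(\tilde w)+(\omega z)\cdot\nabla\tilde w,\qquad\tilde w(\cdot,0)=w_0.
\end{equation}
By the implicit function theorem, \eqref{family} has a solution $W(w_0,\tau,\omega)\in\X$, unique in a fixed ball around $0$ and holomorphic in all its arguments. Since $W(0,\tau,\omega)=0$, we have $\|W\|_\X\leq C\|w_0\|_{\X_0}$.

For real $\tau$ and $\omega$, the function $w(e^{t\omega}z,\,t_0+\tau t)$ solves \eqref{family} with $w_0=w(\cdot,t_0)$. By \eqref{small} it lies in the ball of uniqueness when $t_0$ is large. Hence
$$
w(e^{t_*\omega}z,\,t_0+\tau t_*)=W\big(w(\cdot,t_0),\tau,\omega\big)(z,t_*).
$$
For each $z\in\partial B$ the right side is holomorphic in $(\tau,\omega)$, on a fixed neighborhood of $(1,0)$, and is bounded by $C\|w(\cdot,t_0)\|_{\X_0}$. The map $\omega\mapsto e^{t_*\omega}z$ is an analytic submersion onto a neighborhood of $z$ in $\partial B$. The theorem now follows from \eqref{Rw} and Cauchy's estimates. Strict convexity holds because $R\to R_A$ in $C^2$.
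\end{proof}

\subsection{The optimal rate and the asymptotic shape}

Let $S(t)$ be the solution operator of $w_t=\mathcal Lw$ on $\X_0$. By \eqref{hodograph}, a variation $w$ changes the pressure by $\varphi=Hw$ and the density by $q\varphi$. We identify $w$ with $\varphi$. Linearizing \eqref{pressure} at $U$ shows that $w_t=\mathcal Lw$ is the equation
$$
q\varphi_t=\nabla\cdot(\rho_A\nabla\xi),\qquad\xi=\xi[\varphi].
$$
Here $\nabla\xi$ is bounded, because $\nabla\N*(q\varphi\chi_B)=\mathcal Kw-w\,D^2\Phi_A\,z$ in $B$. Since $\rho_A$ vanishes on $\partial B$,
\begin{equation}\label{weak}
\int_Bq\varphi_t\,\psi=-\int_B\rho_A\nabla\xi\cdot\nabla\psi\quad\hbox{for every Lipschitz }\psi.
\end{equation}
Take $\psi=1$ and $\psi=z_i$, and note that $-\int\rho_A\partial_i\xi=Q(\varphi,\partial_iU)=0$. We see that $S(t)$ preserves the subspace $\mathcal Z\subset\X_0$ defined by \eqref{constraints}.

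\begin{proposition}\label{gap}
The operator $S(t_*)$ is compact, and its spectral radius on $\mathcal Z$ equals $e^{-\lambda t_*}$ with $0<\lambda<\infty$. This number is a semisimple eigenvalue, and no other eigenvalue has the same modulus. On its eigenspace $\mathcal Z_1$ we have $S(t)=e^{-\lambda t}$. The elements of $\mathcal Z_1$ involve only spherical harmonics of degree at most two.
\end{proposition}

The number $\lambda$ is the spectral gap referred to in Theorem~\ref{main}.

\begin{proof}
1. If $w=S(t)w_0$, then $tw$ solves the linear equation with zero initial data and the Lipschitz source $w$. The Schauder estimate with exponent $\alpha'$ shows that $S(t_*)$ is compact.

By Proposition~\ref{positive}, $Q$ is an inner product on $\mathcal Z$. By \eqref{weak}, $S(t)$ is symmetric for $Q$, and
\begin{equation}\label{decay}
\frac d{dt}Q(\varphi)=-2\int_B\rho_A|\nabla\xi|^2.
\end{equation}
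The right side is negative for $\varphi\in\mathcal Z\setminus\{0\}$, since a constant $\xi$ would give $Q(\varphi)=0$. As $S(t_*)=S(t_*/2)^2$, the nonzero eigenvalues are semisimple and lie in $(0,1)$. By symmetry and the Cauchy-Schwarz inequality, $Q(S(t)\varphi)$ is log-convex in $t$. It therefore decays at most exponentially, and the spectral radius is positive. On the finite-dimensional space $\mathcal Z_1$ the operators $S(t)$ form a continuous symmetric semigroup, so they equal $e^{-\lambda t}$.

2. Since $Q(S(t)\varphi)$ is log-convex and is $O(e^{-2\lambda t})$, \eqref{decay} gives $\int\rho_A|\nabla\xi|^2\geq\lambda Q(\varphi)$ on $\mathcal Z$. Using \eqref{decay} again,
$$
\int_0^\infty\Big(\int\rho_A|\nabla\xi|^2\Big)^{1/2}dt\leq\int_0^\infty\frac{-Q'}{2\sqrt{\lambda Q}}\,dt=\big(Q(\varphi(0))/\lambda\big)^{1/2}.
$$
Integrating \eqref{weak} in time, we conclude that
\begin{equation}\label{dual}
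\lambda\Big(\int q\varphi\psi\Big)^2\leq Q(\varphi)\int\rho_A|\nabla\psi|^2.
\end{equation}
By density this holds for all $\varphi\in C(\bar B)$ satisfying \eqref{constraints} and all Lipschitz $\psi$.

The space $\mathcal Z_1$ is invariant under rotations, so it is spanned by functions $f(r)Y_l(\theta)$. Suppose one of them has $l\geq3$, and write $\xi[fY_l]=h(r)Y_l$. Then \eqref{dual} is an equality for $\varphi=fY_l$ and $\psi=hY_l$. Replace $Y_l$ by $Y_2$ in both functions. The left side does not change, and $\int\rho_A|\nabla\psi|^2$ strictly decreases. Also $Q_2(f)\leq Q_l(f)$, because the Green operators in \eqref{Ql} decrease with $l$. This contradicts \eqref{dual}.
\end{proof}

\begin{theorem}\label{rate}
As $t\to\infty$, $e^{\lambda t}w(\cdot,t)$ converges in $\X_0$ to some $w_\infty\in\mathcal Z_1$. There are initial data for which $w_\infty\neq0$.
\end{theorem}

\begin{proof}
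1. The mass and the first moment of the density defined by \eqref{hodograph} are analytic functions of $w\in\X_0$. Their derivative at $0$ is onto and has kernel $\mathcal Z$. Let $\Pi$ be a bounded projection onto $\mathcal Z$. Near $0$, the set of $w$ with mass $A$ and center of mass $0$ is then a graph over $\mathcal Z$, on which $w=\Pi w+O(\|w\|^2)$.

Let $t_0$ be large and $y_n=\Pi w(\cdot,t_0+nt_*)$. The solution map $W(\cdot,1,0)$ is analytic with derivative $S$, so
$$
y_{n+1}=S(t_*)y_n+O(\|y_n\|^2).
$$
By Proposition~\ref{gap} and the smallness of $y_0$, we first get $\|y_n\|\leq C\|y_0\|e^{-2\lambda nt_*/3}$. The quadratic terms then decay faster than $e^{-\lambda nt_*}$. By variation of constants, $e^{\lambda nt_*}y_n$ converges to
\begin{equation}\label{limit}
\Pi_1y_0+O(\|y_0\|^2)\in\mathcal Z_1,
\end{equation}
where $\Pi_1$ is the spectral projection onto $\mathcal Z_1$. For $0\leq s\leq t_*$ we have $w(\cdot,t_0+nt_*+s)=S(s)y_n+O(\|y_n\|^2)$. This proves the convergence.

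2. Conversely, take a small real $w_0$ on the above graph with $\Pi w_0\in\mathcal Z_1\setminus\{0\}$. The function $W(w_0,1,0)$ defines, through \eqref{hodograph}, a Lipschitz pressure which solves \eqref{pressure} where it is positive. The flux $\rho v$ vanishes on its free boundary, so it is the weak solution of \eqref{pde} with its initial data. The recursion of step 1 shows that this construction can be repeated for all time. By \eqref{limit}, $w_\infty\neq0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and \ref{general}]
Assume \eqref{H}. Corollary~\ref{confined} gives \eqref{conv}, so (a) and (b) of Theorem~\ref{main} follow from Proposition~\ref{regular} and Theorem~\ref{analytic}.

By \eqref{hodograph}, $\|u-U\|_\infty\leq C\|w\|_\infty$, and $u-U=Hw+o(\|w\|_{C^1})$ on compact subsets of $B$. Hence (c) follows from Theorems~\ref{analytic} and \ref{rate}. The functions $e^{\lambda t}(R-R_A)$ are bounded in every $C^k$ and converge uniformly to $R_Aw_\infty(R_A\theta)$, so (d) follows from Proposition~\ref{gap}.

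Conversely, (c) bounds the support and so implies \eqref{H}. This proves Theorem~\ref{general}(a), and part (b) is in Corollary~\ref{confined}. Theorem~\ref{main} now follows from Proposition~\ref{moments}.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{tail}}

Let $r=|x|$, $k=(p-1)/2$, $\zeta=(r-2R)_+^k$ and $\Psi=|\N|*(\zeta\rho)$. Define
$$
\mathcal E=\int\Big(\frac{\zeta^2\rho^m}{m-1}-\frac12\zeta\rho\Psi\Big)dx.
$$
Since $\int\zeta\rho\Psi\leq\int\zeta^2\rho|\Phi|$, we have $|\mathcal E|\leq C\delta M_{p-1}$. Test the equation with $\zeta^2(u-\e)_+$, which is supported where $\rho$ is classical, and with $\zeta\Psi$. Letting $\e\to0$ and using $\nabla u=-v-\nabla\Phi$, we obtain
$$
\mathcal E'=-\int\zeta^2\rho|v|^2+\int\rho\,v\cdot\Xi,
$$
where
$$
\Xi=(2\zeta u-\Psi)\nabla\zeta+\zeta\int\nabla\N(x-x')\big(\zeta(x')-\zeta(x)\big)\rho(x')\,dx'.
$$
The field $\Xi$ vanishes for $r\leq2R$. For $r>2R$ we split both convolutions at $|x'|=2r$. In the inner part $\zeta(x')\leq Cr^k$ and $|\zeta(x')-\zeta(x)|\leq Cr^{k-1}|x-x'|$. Thus
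$$
|\Xi|\leq Cr^{2k-1}(u+|\Phi|)+Cr^{k-1}\int_{|x'|>2R}|x'|^{k-1}\rho\,dx'.
$$
The square of the last integral is at most $\delta M_{p-3}$, and $\int_{r>2R}\rho\,r^{-2}\leq\delta$. Hence $\int\rho|\Xi|^2r^{-2k}\leq C\delta^2M_{p-3}$. On the other hand,
$$
\int\rho|v|^2r^{2k}\leq C\int\zeta^2\rho|v|^2+CR^{2k}D.
$$
The lemma follows from Young's inequality. \hfill$\Box$

\subsection{Proof of Lemma~\ref{force}}

The kernel $\nabla\N(y)=y/(\sigma_d(y\cdot y)^{d/2})$ extends holomorphically to the cone $|\mathrm{Im}\,y|<\frac12|\mathrm{Re}\,y|$. Since $B$ is convex,
$$
|X(z)-X(z')-(z-z')|\leq C\|w\|_{C^1}|z-z'|.
$$
So for small complex $w$, the kernel $\nabla\N(X(z)-X(z'))$ is holomorphic in $w$ and is $O(|z-z'|^{1-d})$, and its gradient in $z$ is $O(|z-z'|^{-d})$. The factor $\rho_Ag^{\nu+d-1}J$ is bounded and holomorphic in $w$. Hence $\mathcal G$ is bounded into $C^{1/2}$ and is holomorphic at each point $z$. By Cauchy's formula it is holomorphic with values in $C^{1/2}$. Its derivative is
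\begin{align*}
\mathcal Kf(z)={}&\int_BD^2\N(z-z')\big(f(z)z-f(z')z'\big)\rho_A\,dz'\\
&+\int_B\nabla\N(z-z')\big((\nu+d)f+z'\cdot\nabla f\big)\rho_A\,dz'.
\end{align*}
Split both integrals with a smooth cutoff at $|z-z'|\sim\delta\leq1$. The near parts are at most $C\delta\|f\|_{C^1}$. In the far parts, integrate the term containing $\nabla f$ by parts. There is no boundary term, because $\rho_A=0$ on $\partial B$. The function $|z-z'|^{2-d}$ has uniformly bounded integrals over the spheres $|z'|=\hbox{const}$, and $\rho_A'$ is integrable in $r$. So the far parts are at most $C\delta^{-1}\|f\|_\infty$. Optimizing in $\delta$ completes the proof. \hfill$\Box$

\end{document}
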